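# Numerical Kawamata–Viehweg vanishing in rank three via odd vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng proved that $\chi_M([\mathcal L_D^{-1}])\ge 0$ for every big and nef class $D$ on a matroid $M$ of rank three. His proof passes through a stone game, an auxiliary complex surface and the classical Kawamata–Viehweg theorem. We give a proof that uses none of these. It consists of two short, independent lemmas about integer vectors with odd coordinates, and it needs nothing deeper than the Cauchy–Schwarz inequality.

## 1. Introduction

Let $M$ be a loopless matroid of rank three on a finite set $E$. Its Chow ring $A^*(M)$ [AHK] is generated over $\mathbb Z$ by classes $x_F$, one for each nonempty proper flat $F$. The relations say that $x_Fx_G=0$ for incomparable $F$ and $G$, and that
$$\alpha=\sum_{F\ni e}x_F$$
does not depend on $e\in E$. The degree map $\deg\colon A^2(M)\to\mathbb Z$ sends $x_Fx_G$ to $1$ whenever $F\subsetneq G$.

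A class $D\in A^1(M)$ is (combinatorially) *nef* if, for every flag $\mathcal F$ of nonempty proper flats, including the empty flag, it has a real expression $D=\sum_G c_Gx_G$ in which

- $c_G=0$ for $G\in\mathcal F$, and
- $c_G\ge0$ whenever $\mathcal F\cup\{G\}$ is a flag.

A nef class is *big* if $\deg(D^2)>0$. Each $D\in A^1(M)$ determines a line bundle class $[\mathcal L_D]$ in the ring $K(M)$, which carries an Euler characteristic $\chi_M\colon K(M)\to\mathbb Z$ [LLPP].

**Theorem** (Cheng [C2, Theorem A]). *Let $M$ be a loopless matroid of rank three. If $D\in A^1(M)$ is big and nef, then $\chi_M([\mathcal L_D^{-1}])\ge0$.*

### Previous work

The theorem is the rank-three case of [C1, Conjecture 5.16]. For matroids realizable in characteristic zero, it follows from classical Kawamata–Viehweg vanishing. Eur–Larson [EL] and Eur–Fink–Larson [EFL] treat special families of nef classes in all ranks.

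The only complete proof that I know is the one in [C2]. It has four steps.

1. Encode $D$ as a play of a stone game.
2. Extract an infinite family of inequalities, the "integer tests", from the play.
3. Use the tests to show that a divisor is nef on the blowup of $\mathbb P^2_{\mathbb C}$ at very general points of a smooth cubic.
4. Apply Kawamata–Viehweg vanishing on that surface.

A special case of the game inequality is credited there to Ting-Wei Chao. Remark 3.2 of [C2] also outlines, without details, how to replace steps 3 and 4 by carrying the integer tests through a sequence of Cremona transformations.

### What is new

In suitable coordinates the theorem says that $D\cdot\kappa\le D^2+2$, where $\kappa=(3;1,\dots,1)$. We introduce a set $\Omega$ of vectors with odd coordinates and prove
$$D\cdot\kappa\;\le\;\min_{v\in\Omega}D\cdot v\;\le\;D^2+2 .$$
The left inequality uses only nefness. The right inequality holds for *every* integer vector with positive square and positive first coordinate.

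This splitting is the new point, and it simplifies the proof in three ways.

- **No game and no geometry.** Nefness is used directly, with its real coefficients. No surface, genericity argument or vanishing theorem appears.
- **No positivity conditions to transport.** The outline in [C2] must keep the integer tests valid and the multiplicities nonnegative at every Cremona step. Its final inequality fails without nonnegativity, for instance at $(2;0,0,-1)$. Here sign changes preserve $\Omega$, so negative entries are simply made positive. The reduction never refers to the matroid or to nefness.
- **No tangent class.** The Euler characteristic is computed from its definition, without the tangent class and Todd class of [C1].

The same argument covers primitive nef classes that are not big (Section 4).

The two underlying reductions are not new. Lemma 1 below is a form of Cheng's descent [C2, Lemma 3.1], under the substitution $v=(2h+3;\,2u_1+1,\dots,2u_n+1)$. Lemma 2 uses classical Cremona reduction and the estimate behind Max Noether's inequality. It is a lattice counterpart of the nonnegativity of the symplectic genus, due to B.-H. Li and T.-J. Li [LL, Theorem A and Lemma 3.4]. Thus, relative to Cheng's outline, this note is a simplification and completion rather than an unrelated method. Both lemmas are proved in full, and no result of [C1], [C2] or [LL] is used.

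## 2. Two lemmas on odd vectors

Fix $n\ge3$. Give $\mathbb Z^{1+n}$ the product
$$u\cdot v=u_0v_0-u_1v_1-\dots-u_nv_n,$$
and write $u^2=u\cdot u$. Put $\kappa=(3;1,\dots,1)$ and
$$\Omega=\{v\in\mathbb Z^{1+n}:\ \text{all coordinates of } v \text{ are odd},\ \ v_0>0,\ \ v^2\ge\kappa^2\}.$$
The last condition reads $v_0^2\ge 9+\sum_{i\ge1}(v_i^2-1)$, and every term of this sum is nonnegative. Hence
$$v_0\ge3\quad\text{and}\quad v_0^2\ge v_1^2+v_2^2+v_3^2\qquad\text{for all }v\in\Omega. \tag{1}$$

A *line vector* is a vector $\ell=(1;\ell_1,\dots,\ell_n)$ with every $\ell_i\in\{0,1\}$. It satisfies
$$\ell\cdot\kappa=\ell^2+2. \tag{2}$$
For $1\le i\le n$, let $\varepsilon_i$ have entry $-1$ in position $i$ and zeros elsewhere, so that $\varepsilon_i\cdot u=u_i$.

**Lemma 1.** *Let $D=(a;b_1,\dots,b_n)$ with all $b_i\ge0$. Suppose that $D$ is a nonnegative real combination of the $\varepsilon_i$ and of line vectors $\ell$ with $D\cdot\ell\ge0$. Then $D\cdot v\ge D\cdot\kappa$ for every $v\in\Omega$.*

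*Proof.* Suppose not, and choose $v\in\Omega$ with $D\cdot(v-\kappa)<0$ and $v_0$ minimal. Replacing each $v_i$ by $|v_i|$ keeps $v$ in $\Omega$ and does not increase $D\cdot v$. So we may assume that $\varepsilon_i\cdot(v-\kappa)=v_i-1\ge0$ for all $i$.

Some line vector $\ell$ in the expression for $D$ must then satisfy $\ell\cdot(v-\kappa)<0$. The coordinates of $v-\kappa$ are even, so (2) gives
$$\ell\cdot v\le\ell\cdot\kappa-2=\ell^2 .$$
The vector $w=v-2\ell$ has odd coordinates, and $w_0=v_0-2>0$ by (1). Moreover,
$$w^2=v^2+4(\ell^2-\ell\cdot v)\ge v^2,\qquad D\cdot w=D\cdot v-2\,D\cdot\ell\le D\cdot v .$$
So $w\in\Omega$ contradicts the minimality of $v_0$. ∎

**Lemma 2.** *Let $D=(a;b_1,\dots,b_n)\in\mathbb Z^{1+n}$ with $a>0$ and $D^2>0$. Then $D\cdot v\le D^2+2$ for some $v\in\Omega$.*

*Proof.* Let $\rho=(1;1,1,1,0,\dots,0)$. Since $\rho^2=-2$, the map $s(u)=u+(u\cdot\rho)\rho$ is an involution that preserves the product. If $u_0>0$ and $u_0^2\ge u_1^2+u_2^2+u_3^2$, then Cauchy–Schwarz gives
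$$s(u)_0=2u_0-u_1-u_2-u_3\ge(2-\sqrt3)\,u_0>0 .$$
This applies to $D$, and by (1) it applies to every $v\in\Omega$. For such $v$ the number $v\cdot\rho$ is even, so $s(v)$ has odd coordinates. Thus $s$ preserves $\Omega$. So do all permutations and sign changes of the last $n$ coordinates. Each of these maps therefore takes counterexamples to counterexamples.

Suppose that $D$ is a counterexample with $a$ minimal. We may assume $b_1\ge b_2\ge\dots\ge b_n\ge0$. Minimality gives $s(D)_0\ge a$, that is,
$$b_1+b_2+b_3\le a .$$
We get a contradiction by showing that $v=\kappa$ works. The required inequality $D\cdot\kappa\le D^2+2$ can also be written as
$$\sum_i b_i(b_i-1)\le(a-1)(a-2). \tag{3}$$

*Case $b_3\ge1$.* Put $t=b_3$. Since $b_i(b_i-t)\le0$ for $i\ge3$,
$$\sum_i b_i(b_i-t)\le b_1(b_1-t)+b_2(b_2-t)\le a(b_1+b_2-2t)\le a(a-3t).$$
This rearranges to $t\,(D\cdot\kappa)\le D^2$. Hence $D\cdot\kappa\le D^2/t\le D^2$.

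*Case $b_3=0$.* Since $D^2>0$, we have $b_1\le a-1$. If $b_2=0$, this already gives (3). If $b_2\ge1$, then
$$b_1(b_1-1)+b_2(b_2-1)\le(a-1)(b_1+b_2-2)\le(a-1)(a-2),$$
which is (3). ∎

*Example.* The vector $D=(5;3,3,2)$ has $D^2+2=5$ and $D\cdot\kappa=7$, so it violates (3). Lemma 2 still holds for it, with $v=(5;3,3,1)$. The role of nefness, through Lemma 1, is to ensure that no vector of $\Omega$ does better than $\kappa$.

## 3. Proof of the theorem

It remains to write the definitions in coordinates. The resulting formulas are known (see [C2, §2.1]), and we derive them for completeness.

### The intersection form

Let $H_1,\dots,H_n$ be the flats of rank two. The three pairs in a basis span distinct flats, so $n\ge3$. For a flat $p$ of rank one, computing $\alpha$ with an element $e\in p$ gives
$$x_p=\alpha-\sum_{H_i\supset p}x_{H_i}. \tag{4}$$
So $\alpha$ and the $x_{H_i}$ span $A^1(M)$. Their products are as follows.

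- For $i\ne j$, the flats $H_i$ and $H_j$ are incomparable, so $x_{H_i}x_{H_j}=0$.
- Computing $\alpha$ with an element $e\notin H_i$ gives $\alpha x_{H_i}=0$.
- Multiplying (4) by $x_{H_i}$, where $p\subset H_i$, gives $\deg(x_{H_i}^2)=-1$.
- Two distinct rank-one flats $p,q$ lie in exactly one $H_i$. Then $0=x_px_q=\alpha^2+x_{H_i}^2$, so $\deg(\alpha^2)=1$.

Hence these classes form a basis, and
$$a\alpha-\sum_i b_ix_{H_i}\ \longmapsto\ (a;b_1,\dots,b_n)$$
identifies $A^1(M)$ and its degree pairing with the lattice of Section 2. Under this identification $x_{H_i}=\varepsilon_i$, and each $x_p$ is a line vector by (4).

### The Euler characteristic

We recall the definition of $\chi_M$ from [LLPP, §1.5]. For a nonempty flat $F$, put $h_F=\alpha-\sum_{F\subseteq G\subsetneq E}x_G$. There is a ring isomorphism $\zeta\colon K(M)\to A^*(M)$ with $\zeta([\mathcal L_{h_F}^{-1}])=1-h_F$, and
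$$\chi_M(\xi)=\deg\frac{\zeta(\xi)}{1-\alpha},$$
where $\deg$ is applied to the component of degree two.

In rank three, $h_E=\alpha$ and $h_{H_i}=\alpha-x_{H_i}$. The map $D\mapsto[\mathcal L_D]$ takes sums to products. Since $\alpha x_{H_i}=0$, we get
$$\zeta([\mathcal L_\alpha^{-1}])=1-\alpha,\qquad \zeta([\mathcal L_{x_{H_i}}])=\frac{1-\alpha+x_{H_i}}{1-\alpha}=1+x_{H_i}.$$
For $D=(a;b_1,\dots,b_n)$, it follows that
$$\begin{aligned}\chi_M([\mathcal L_D^{-1}])&=\deg\Big((1-\alpha)^{a-1}\prod_i(1+x_{H_i})^{b_i}\Big)\\&=\binom{a-1}{2}-\sum_i\binom{b_i}{2}\;=\;\frac{D^2+2-D\cdot\kappa}{2}.\end{aligned} \tag{5}$$

### Conclusion

Let $D$ be big and nef. Nefness for the empty flag gives $D=\sum_Fc_Fx_F$ with all $c_F\ge0$.

Now fix a nonempty proper flat $F$ and take the expression for $D$ given by the flag $\{F\}$. The number $D\cdot x_F$ is the sum of its coefficients at the flats $G\ne F$ comparable to $F$, so $D\cdot x_F\ge0$. In particular, $b_i=D\cdot x_{H_i}\ge0$, and $D\cdot x_p\ge0$ for every rank-one flat $p$. Thus Lemma 1 applies.

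We also have $a=\sum_pc_p\ge0$ and $a^2\ge D^2>0$, so Lemma 2 applies. For the vector $v\in\Omega$ that it provides,
$$D\cdot\kappa\le D\cdot v\le D^2+2 .$$
By (5), $\chi_M([\mathcal L_D^{-1}])\ge0$. ∎

## 4. Complements

Nothing in this section is needed for the theorem. We give a small extension and recover the other two results of [C2].

**Primitive nef classes.** Call a class *primitive* if its coordinates have greatest common divisor $1$. Then $\chi_M([\mathcal L_D^{-1}])\ge0$ for every primitive nef class $D$, whether or not it is big.

Indeed, nefness gives $D^2=\sum_Fc_F\,(D\cdot x_F)\ge0$ and $a\ge0$. Since $D\ne0$, it follows that $a>0$. Lemma 1 does not use bigness. The symmetries in Lemma 2 preserve primitivity, and its proof needs $D^2>0$, rather than $D^2\ge0$, only to exclude $b_1=a$. If $b_1=a$, then $D=(a;a,0,\dots,0)$. Primitivity forces $a=1$, and (3) reads $0\le0$.

**Monotonicity** [C2, Corollary 2.2]. If $D$ is big and nef and $N\in A^1(M)$ is nef, then
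$$\chi_M([\mathcal L_{D+N}^{-1}])\ge\chi_M([\mathcal L_D^{-1}]).$$
Suppose first that $N$ is primitive. Cauchy–Schwarz gives $D\cdot N>0$, so $D+N$ is big and nef. By (5) and the preceding extension,
$$\chi_M([\mathcal L_{D+N}^{-1}])-\chi_M([\mathcal L_D^{-1}])=\chi_M([\mathcal L_N^{-1}])+D\cdot N-1\ge0 .$$
Every nonzero nef class is a positive integer multiple of a primitive nef class, so the general case follows by iteration.

**The stone game** [C2, Theorem 2.1]. Start with $ma$ piles of $a$ stones each, where $a$ and $m$ are positive integers. Move $i$ removes $b_i$ stones from each of $mb_i$ distinct piles. The claim is that (3) holds if some stone remains.

Pad with moves of size zero so that there are $n\ge3$ moves. Let $\ell^{(j)}$ be the line vector that records which moves use pile $j$. Then
$$D=(a;b_1,\dots,b_n)=\frac1m\sum_j\ell^{(j)} .$$
Pile $j$ ends with $D\cdot\ell^{(j)}\ge0$ stones, and $mD^2>0$ stones remain in all. Lemmas 1 and 2 give (3).
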